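\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{\bf Blow up profiles for the porous medium equation with a weighted linear reaction: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Iagar and S\'anchez on the self-similar blow up profiles of
$$
\partial_tu=\partial_{xx}(u^m)+|x|^{\sigma}u, \qquad m>1, \quad \sigma>0.
$$
No phase space analysis is needed. Compactly supported profiles are obtained for every $\sigma$ by shooting from a regular point, and they are classified by applying the maximum principle to one auxiliary function. The same argument shows that, for these profiles, the change from global blow up to blow up at space infinity takes place exactly at $\sigma=\sqrt{2(m+1)}$, as those authors conjectured.
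\end{abstract}

\section{Introduction}

This paper concerns finite time blow up for the reaction-diffusion equation
\begin{equation}\label{eq1}
u_t=(u^m)_{xx}+|x|^{\sigma}u, \qquad (x,t)\in\real\times(0,T),
\end{equation}
where $m>1$ and $\sigma>0$. Since the reaction is linear in $u$, a bounded solution can become unbounded at a finite time $T$ only because the weight is unbounded. The self-similar solutions with this property were found by Iagar and S\'anchez \cite{IS1}. Our purpose is to obtain their results by a much simpler method.

\medskip

\noindent\textbf{Precedents.} For the reaction $u^p$ without weight, self-similar blow up is treated in \cite[Chapter 4]{S4}. The reaction $|x|^{\sigma}u^p$ is studied in one dimension in \cite{IS1} for $p=1$ and in \cite{IS2} for $1<p<m$. Iagar, Latorre and S\'anchez \cite{ILS} gave a further proof, valid for $1\leq p<m$ in every dimension, and showed that for large $\sigma$ all the compactly supported profiles blow up only at infinity. For $1<p<m$, the profiles have recently been used to find the blow up rates of general solutions \cite{FIS}.

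The proofs in \cite{IS1,IS2,ILS} turn the equation of the profiles into a three-dimensional quadratic system. They require center manifolds, a study of the critical points at infinity, backward shooting from the degenerate interface point, and separate constructions for small and for large $\sigma$. They leave an intermediate range of $\sigma$ unclassified.

\medskip

\noindent\textbf{Main results.} The function
\begin{equation}\label{SS}
u(x,t)=(T-t)^{-\alpha}f(\xi), \quad \xi=|x|(T-t)^{\beta}, \qquad \alpha=\frac{\sigma+2}{\sigma(m-1)}, \quad \beta=\frac1\sigma,
\end{equation}
solves \eqref{eq1} for $x\neq0$ when
\begin{equation}\label{ODE}
(f^m)''-\alpha f+\beta\xi f'+\xi^{\sigma}f=0.
\end{equation}
Solutions of \eqref{ODE} are understood in the sense of distributions, with $f\geq0$, $f\not\equiv0$ and $f^m\in C^1$. We keep the terminology of \cite{IS1}.

\begin{definition}\label{def1}
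A \textbf{good profile} is a solution of \eqref{ODE} starting at $\xi=0$ with either

(P1) $f(0)>0$ and $f'(0)=0$, or

(P2) $f(0)=0$ and $(f^m)'(0)=0$.

\noindent It has an \textbf{interface} at $\eta\in(0,\infty)$ if it is positive just to the left of $\eta$ and $f(\eta)=(f^m)'(\eta)=0$.
\end{definition}

Put $\sigma_*=\sqrt{2(m+1)}$. The next four statements contain Theorems 1.2--1.5 of \cite{IS1}, with both unspecified thresholds of that paper replaced by $\sigma_*$.

\begin{theorem}[Existence]\label{th.exist}
Equation \eqref{ODE} has a good profile with interface for every $\sigma>0$. When $\sigma=\sigma_*$, one such profile is
\begin{equation}\label{expl}
f_*(\xi)=\xi^{2/(m-1)}\left(\frac{m-1}{2m(m+1)}-\frac{(m-1)^2\,\xi^{\sigma_*}}{m(\sigma_*+2)(m\sigma_*+m+1)}\right)_+^{1/(m-1)}.
\end{equation}
\end{theorem}

\begin{theorem}[Small $\sigma$]\label{th.small}
If $0<\sigma<\sigma_*$, every good profile with interface satisfies (P1).
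\end{theorem}

\begin{theorem}[Large $\sigma$]\label{th.large}
If $\sigma>\sigma_*$, every good profile with interface satisfies (P2) and, for some $C>0$,
\begin{equation}\label{origin}
f(\xi)\sim C\xi^{(\sigma+2)/(m-1)} \quad\text{as } \xi\to0.
\end{equation}
If $\sigma=\sigma_*$, the only good profile with interface is $f_*$.
\end{theorem}

\begin{theorem}[Profiles with tails]\label{th.tail}
For every $\sigma>0$ there is a good profile that satisfies \eqref{origin} and, for some $K>0$,
\begin{equation}\label{tail}
f(\xi)\sim K\xi^{(\sigma+2)/(m-1)}e^{-\xi^{\sigma}} \quad\text{as } \xi\to\infty.
\end{equation}
If $0<\sigma<\sigma_*$, then \eqref{tail} holds for every good profile satisfying (P2).
\end{theorem}

\noindent\textbf{Blow up behavior.} As explained in \cite{IS1}, the blow up set of \eqref{SS} is determined by the behavior of $f$ at the origin. The compactly supported self-similar solutions therefore blow up on the whole line when $\sigma\leq\sigma_*$, and only at space infinity when $\sigma>\sigma_*$. This classification was conjectured in the last section of \cite{IS1}. It is also the one-dimensional case, with $p=1$, of the conjecture following \cite[Theorem 1.3]{ILS}. We know of no earlier proof.

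\medskip

\noindent\textbf{The method and its sources.} We shoot forward with zero slope from a point $\e>0$, and then let $\e\to0$. Thus only regular Cauchy problems are solved, and the only theorem on differential equations that we use is the Cauchy--Lipschitz theorem with continuous dependence on the data. The classification comes from the identity \eqref{key}, whose right hand side is a positive multiple of $\sigma_*^2-\sigma^2$. The exponent $\sigma$ stays fixed throughout.

Shooting between two open sets is classical; see \cite{BLP}, and \cite{IL} for a weighted porous medium equation. Differentiating the pressure equation in order to apply the maximum principle is an idea of Aronson and B\'enilan \cite{AB}. Three ingredients are adapted from \cite{IS1}. The barrier in Lemma \ref{lem.trap} corresponds to the plane $Y=-\beta/2\alpha$ of \cite[Section 4]{IS1}. The fact that a negative flux stays negative is \cite[Lemma 5.1]{IS1}. Our auxiliary function $\Phi$ measures the failure of a linear relation observed for $f_*$ in \cite[Section 3]{IS1}. Everything we need is proved below.

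\medskip

\noindent\textbf{Notation.} We write
$$
n=m-1, \quad k=\frac{\alpha}{\beta}=\frac{\sigma+2}{n}, \quad \lambda=\alpha+\beta, \quad \xi_0=\alpha^{1/\sigma}, \quad \xi_1=\lambda^{1/\sigma}.
$$
The letters $c$ and $C$ denote positive constants that may change from line to line.

\medskip

\noindent\textbf{Organization of the paper.} Section \ref{sec.local} contains the basic bounds and the behavior at infinity and at the origin. Theorem \ref{th.exist} is proved in Section \ref{sec.exist}, using only Lemmas \ref{lem.basic} and \ref{lem.trap}. Section \ref{sec.small} gives the identity and Theorem \ref{th.small}, and Section \ref{sec.large} gives Theorems \ref{th.large} and \ref{th.tail}. Two remaining questions are mentioned at the end.

\section{The pressure and the flux. Local analysis}\label{sec.local}

We introduce the pressure $v$, the flux $J$ and the ratio $w=J/f$. Since $(f^m)'=fv'$, they are
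$$
v=\frac mn f^{n}, \qquad J=(f^m)'+\beta\xi f, \qquad w=v'+\beta\xi .
$$
Equation \eqref{ODE} can be written as
\begin{equation}\label{flux}
J'=(\lambda-\xi^{\sigma})f,
\end{equation}
or, where $f>0$, as
\begin{equation}\label{press}
v''+\frac{v'w}{nv}=\alpha-\xi^{\sigma}.
\end{equation}
The latter is a smooth equation in the region $\xi>0$, $v>0$.

A good profile cannot become positive again after a zero. Indeed, suppose that a component of $\{f>0\}$ has a left endpoint $\zeta>0$, and let $F(\xi)=\int_\zeta^\xi f$. Then $J(\zeta)=0$, so $J\leq\lambda F$ by \eqref{flux}. A further integration gives $\beta\zeta F\leq\lambda(\xi-\zeta)F$, which is false for $\xi$ close to $\zeta$. Good profiles are therefore the case $\e=0$ of the following notion.

We call $f$ \emph{admissible} if it is a positive solution on an interval $(\e,\eta)$, maximal to the right, with
$$
0\leq\e<\xi_0, \qquad f^m\in C^1([\e,\eta)), \qquad (f^m)'(\e)=0.
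$$
Values at the endpoints are understood as limits. We shall use several times the following fact about a differentiable function $h$:
\begin{equation}\label{star}
\text{if $h\geq0$ initially and $h'\geq0$ wherever $h<0$, then $h$ stays nonnegative.}
\end{equation}

\begin{lemma}[Basic bounds]\label{lem.basic}
An admissible solution satisfies $\eta>\xi_1$ and
\begin{equation}\label{bounds}
v'\leq\alpha\xi \ \text{ and } \ \xi v'\leq(\sigma+2)v \ \text{ on } (\e,\eta), \qquad v'\geq0 \ \text{ on } (\e,\xi_0].
\end{equation}
If $\eta<\infty$, then
\begin{equation}\label{end}
f(\eta)=0, \qquad J(\eta)=(f^m)'(\eta)\leq0, \qquad \liminf_{\xi\to\eta}w(\xi)\leq0.
\end{equation}
\end{lemma}

\begin{proof}
Let $g=f^m$, so that $g''=\beta(kf-\xi f')-\xi^{\sigma}f$. We apply \eqref{star} to three functions, all nonnegative at $\e$.
\begin{itemize}
\item Let $h=\alpha\xi f-g'=f(\alpha\xi-v')$. Where $h<0$ we have $f'>0$, so $h'=\lambda\xi f'+\xi^{\sigma}f>0$.
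\item Let $h=mkg-\xi g'=f\big((\sigma+2)v-\xi v'\big)$. Where $h<0$ we have $\xi f'>kf$, so $g'>0>g''$ and $h'=(mk-1)g'-\xi g''>0$.
\item Let $h=g'$ and $\xi\leq\xi_0$. Where $h<0$ we have $h'=(\alpha-\xi^{\sigma})f-\beta\xi f'>0$.
\end{itemize}
This proves \eqref{bounds} as long as the solution exists.

Suppose $\eta<\infty$. Since $v-\alpha\xi^2/2$ is nonincreasing, $f$ has a finite limit at $\eta$. By \eqref{flux}, so do $J$ and $g'$. Maximality forces $f(\eta)=0$, and then $J(\eta)=g'(\eta)\leq0$. If $\liminf w$ were positive, then $(\log J)'=(\lambda-\xi^{\sigma})/w$ would be bounded near $\eta$, giving $J(\eta)>0$. Finally, $J(\e)\geq0$ and $J'>0$ for $\xi<\xi_1$, so $J(\eta)\leq0$ requires $\eta>\xi_1$.
\end{proof}

We call $a=v(\xi_0)$ the \emph{height} of an admissible solution.

\begin{lemma}[A criterion for positivity]\label{lem.trap}
For each $\theta\in(0,\beta)$ there is $C_\theta>0$, depending only on $m$, $\sigma$ and $\theta$, with the following property. An admissible solution has $\eta=\infty$ if and only if
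\begin{equation}\label{crit}
w(R)>\theta R \quad\text{and}\quad R>C_\theta\,a \qquad\text{for some } R\in[\xi_0,\eta).
\end{equation}
In that case, $w>\theta\xi$ and $v\leq Cae^{-c\xi^{\sigma}}$ on $[R,\infty)$.
\end{lemma}

\begin{proof}
If $\eta=\infty$ and \eqref{crit} fails, then $v'\leq-(\beta-\theta)\xi$ for all large $\xi$, which contradicts $v>0$.

We turn to the converse, in which all constants depend only on $m$, $\sigma$ and $\theta$. By \eqref{bounds}, $J\leq\lambda\xi f$ and $f\leq f(\xi_0)(\xi/\xi_0)^k$ for $\xi\geq\xi_0$. Hence $J\leq Cf(\xi_0)$ on $[\xi_0,\xi_1]$. On $[\xi_1,\eta)$, \eqref{flux} gives $J'\leq(\lambda-\xi^{\sigma})J/(\lambda\xi)$. Integrating, we find
$$
J\leq Cf(\xi_0)\,\xi\,e^{-\xi^{\sigma}/(\lambda\sigma)} \quad\text{on } [\xi_0,\eta).
$$
Since $f=J/w$, it follows that
\begin{equation}\label{decay}
v\leq Cae^{-c\xi^{\sigma}} \quad\text{at every point } \xi\geq\xi_0 \text{ where } w\geq\theta\xi.
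\end{equation}
Assume \eqref{crit}, and suppose that there is a first $\tau\in(R,\eta)$ with $w(\tau)=\theta\tau$. Then $v'(\tau)=-(\beta-\theta)\tau$ and $v''(\tau)\leq\theta-\beta<0$. By \eqref{press} and \eqref{decay},
$$
\theta(\beta-\theta)<n\tau^{\sigma-2}v(\tau)\leq\frac{Ca}{\tau}.
$$
With $C_\theta=C/(\theta(\beta-\theta))$, this contradicts $\tau>R>C_\theta a$. So $w>\theta\xi$ on $[R,\eta)$, and \eqref{end} shows that $\eta=\infty$.
\end{proof}

\begin{lemma}[Behavior at infinity]\label{lem.tail}
Every admissible solution with $\eta=\infty$ satisfies \eqref{tail}.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.trap}, $v=O(e^{-c\xi^{\sigma}})$, and for each $\theta\in(0,\beta)$ we have $w>\theta\xi$ when $\xi$ is large. As $v'\leq(\sigma+2)v/\xi$, we get $w\sim\beta\xi$. Therefore
$$
\frac{J'}{J}=\frac{\lambda-\xi^{\sigma}}{\beta\xi}\left(1-\frac{v'}{w}\right)=\frac{k+1}{\xi}-\sigma\xi^{\sigma-1}+O\big(\xi^{\sigma-2}|v'|\big).
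$$
The error is integrable at infinity: use $|v'|\leq2(\sigma+2)v/\xi-v'$ and integrate the last term by parts. Thus $J\sim C\xi^{k+1}e^{-\xi^{\sigma}}$, and $f=J/w$ satisfies \eqref{tail}.
\end{proof}

\begin{lemma}[Behavior at the origin]\label{lem.origin}
Let $f$ be a good profile and put $V=v/\xi^2$.
\begin{enumerate}
\item[(a)] If $f(0)=0$, then $\liminf_{\xi\to0}V\leq\sigma_*^{-2}$.
\item[(b)] If $\limsup_{\xi\to0}V<\sigma_*^{-2}$, then \eqref{origin} holds.
\item[(c)] There is $a_0=a_0(m,\sigma)>0$ such that \eqref{origin} holds whenever $a<a_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work on $(0,\xi_0]$. With $W=w/\xi$, equation \eqref{press} becomes
$$
\xi V'=W-\beta-2V, \qquad \xi W'=\lambda-\xi^{\sigma}-W-\frac{W(W-\beta)}{nV}.
$$
Set $G=W+\frac{m+1}{m}V$ and $H=VG^{n}$. Then $GH'/H=WV'/V+nW'+(m+1)V'$. When we substitute the two equations, all the terms containing $W$ cancel. Using $n\lambda-(m+1)\beta=1$ and \eqref{bounds}, we obtain
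\begin{equation}\label{H}
\frac{\xi H'}{H}=\frac{1-n\xi^{\sigma}-\sigma_*^2V}{G}, \qquad \beta\leq G\leq\beta+(\sigma+4)V.
\end{equation}

(a) Here $V\leq\alpha/2$ by \eqref{bounds}, so $G$ and $H$ are bounded. If $\liminf V>\sigma_*^{-2}$, then $\xi H'/H\leq-c$ near $0$. This gives $H\to\infty$ as $\xi\to0$, a contradiction.

(b) Now $\xi H'/H\geq c$ near $0$, so $V\leq\beta^{-n}H=O(\xi^c)$. Returning to \eqref{H}, we find $G\to\beta$ and $\xi H'/H=\sigma+O(\xi^c+\xi^{\sigma})$. Hence $V\sim C\xi^{\sigma}$, which is \eqref{origin}.

(c) Fix $\delta\in(0,\xi_0)$ with $n\delta^{\sigma}<1/2$, and let $H_0=\beta^n/(2\sigma_*^2)$. On $(0,\delta]$, the inequality $H<H_0$ implies $\sigma_*^2V<1/2$, and thus $H'>0$. Since $V(\delta)\leq a/\delta^2$, we have $H(\delta)<H_0$ for small $a$. By \eqref{star}, applied to $H-H_0$, we must then have $H<H_0$ on all of $(0,\delta]$. So (b) applies.
\end{proof}

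\section{Existence of good profiles with interface}\label{sec.exist}

By \eqref{end}, the admissible solutions fall into three disjoint classes:
$$
\cA=\{\eta=\infty\}, \qquad \cB=\{\eta<\infty,\ J(\eta)=0\}, \qquad \cC=\{\eta<\infty,\ J(\eta)<0\}.
$$
The solutions with interface are those in $\cB$. We give the set of all admissible solutions the topology of the Cauchy data $(v(\xi_0),v'(\xi_0))$. These data determine the class.

\begin{proposition}\label{prop.A}
The class $\cA$ is open, and there is $a_->0$ such that it contains all admissible solutions of height $a<a_-$.
\end{proposition}

\begin{proof}
Take $\theta=\beta/2$ in Lemma \ref{lem.trap}. Condition \eqref{crit} is open by continuous dependence. Since $w(\xi_0)\geq\beta\xi_0$, it holds with $R=\xi_0$ whenever $a<a_-:=\xi_0/C_\theta$.
\end{proof}

\begin{proposition}\label{prop.C}
An admissible solution belongs to $\cC$ if and only if $w<0$ somewhere. The class $\cC$ is open, and there is $a_+>0$ such that it contains all admissible solutions of height $a>a_+$.
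\end{proposition}

\begin{proof}
The flux $J=fw$ is positive on $(\e,\xi_1]$ and decreasing afterwards. If it is negative at some point, then $v'<-\beta\xi$ from that point on, so $\eta<\infty$ and $J(\eta)<0$. The converse is clear, and openness follows by continuous dependence.

Fix $L>\xi_0$ such that $\lambda\xi_0+\int_{\xi_0}^L(\lambda+1-\xi^{\sigma})\,d\xi<0$, and put $a_+=\beta L^2/2+\beta^2L^2/(4n)$. Suppose that $a>a_+$ and $w\geq0$ everywhere. Then $v\geq a-\beta\xi^2/2$ on $[\xi_0,\eta)$, so $\eta>L$. On $[\xi_0,L]$, equation \eqref{press} gives
$$
w'=\lambda-\xi^{\sigma}+\frac{w(\beta\xi-w)}{nv}\leq\lambda-\xi^{\sigma}+\frac{\beta^2L^2}{4nv}\leq\lambda+1-\xi^{\sigma}.
$$
As $w(\xi_0)\leq\lambda\xi_0$, we get $w(L)<0$, a contradiction.
\end{proof}

\begin{lemma}[Compactness]\label{lem.comp}
A sequence of admissible solutions with starting points $\e_j\to0$, and with heights in a compact subset of $(0,\infty)$, has a subsequence converging to a good profile.
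\end{lemma}

\begin{proof}
By \eqref{bounds}, the Cauchy data at $\xi_0$ converge along a subsequence. Let $v$ solve \eqref{press} with the limiting data, and let $a=v(\xi_0)>0$. By continuous dependence, $v$ satisfies the three inequalities \eqref{bounds} on its interval of existence in $(0,\xi_0]$. There we have
$$
a(\xi/\xi_0)^{\sigma+2}\leq v\leq a, \qquad 0\leq v'\leq\alpha\xi.
$$
Hence $v$ exists and is positive on all of $(0,\xi_0]$, it has a limit at $0$, and $v'(0)=0$. This gives (P1) if $v(0)>0$ and (P2) if $v(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.exist}]
\textbf{Existence.} Fix $\e\in(0,\xi_0)$ and solve \eqref{press} with
\begin{equation}\label{shoot}
v(\e)=s, \qquad v'(\e)=0, \qquad s\in(0,\infty).
\end{equation}
This is a continuous family of admissible solutions. By \eqref{bounds}, $s\leq a\leq s(\xi_0/\e)^{\sigma+2}$, so the height takes every positive value. The family thus meets both of the disjoint open sets $\cA$ and $\cC$. Being connected, it also contains some $f_\e\in\cB$, whose height must lie in $[a_-,a_+]$. This interval does not depend on $\e$. By Lemma \ref{lem.comp}, $f_\e$ converges along a sequence $\e\to0$ to a good profile. The limit lies in $\cB$, because $\cB$ is closed.

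\medskip

\noindent\textbf{The explicit profile.} For $b>0$, the function
\begin{equation}\label{vstar}
v=\sigma^{-2}\xi^2-b\,\xi^{\sigma+2}
\end{equation}
satisfies $\xi w=(\sigma+2)v$. For this function, \eqref{press} reduces to $v''+kv'/\xi=\alpha-\xi^{\sigma}$, that is, to
\begin{equation}\label{coeff}
2(k+1)=\alpha\sigma^2, \qquad b(\sigma+2)(\sigma+1+k)=1.
\end{equation}
The first condition says that $\sigma=\sigma_*$, and the second then gives \eqref{expl}. Since $(f^m)'=fv'$ vanishes at both zeros of $v$, this is a good profile with interface satisfying (P2).
\end{proof}

\section{Blow up profiles for $\sigma<\sigma_*$}\label{sec.small}

The computation for \eqref{vstar} suggests studying, for any good profile and any $\sigma$, the function
$$
\Phi=\xi w-(\sigma+2)v.
$$
By \eqref{bounds}, it is continuous on $[0,\eta)$ with $\Phi(0)=-(\sigma+2)v(0)$. Also $\big(\xi^{-\sigma}(V-\sigma^{-2})\big)'=\xi^{-\sigma-3}\Phi$, where $V=v/\xi^2$ as before. If $\eta<\infty$, integration gives
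\begin{equation}\label{repr}
V(\xi)=\frac1{\sigma^2}\left(1-\frac{\xi^{\sigma}}{\eta^{\sigma}}\right)-\xi^{\sigma}\int_\xi^\eta\frac{\Phi(s)}{s^{\sigma+3}}\,ds.
\end{equation}
So the sign of $\Phi$ compares $V$ near the origin with $\sigma^{-2}$, while Lemma \ref{lem.origin} compares it with $\sigma_*^{-2}$. That sign is found from the following identity.

\begin{lemma}\label{lem.key}
On $(0,\eta)$ we have
\begin{equation}\label{key}
n\Phi''+\frac{v'+w}{v}\,\Phi'-\left(\frac{v'^2}{v^2}+\frac{2\beta}{v}\right)\Phi=\beta(\sigma_*^2-\sigma^2).
\end{equation}
In particular, in this interval $\Phi$ has no positive local maximum if $\sigma\leq\sigma_*$, and no negative local minimum if $\sigma\geq\sigma_*$.
\end{lemma}

\begin{proof}
Let $D=\xi\,d/d\xi$. We apply $D-\sigma$ to \eqref{press}, which removes the weight $\xi^{\sigma}$. The definition of $\Phi$ gives
\begin{align*}
(D-\sigma-2)v&=\Phi-\beta\xi^2, & (D-\sigma-1)v'&=\Phi'-2\beta\xi,\\
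(D-\sigma)v''&=\Phi''-2\beta, & (D-\sigma-1)w&=\Phi'-(\sigma+2)\beta\xi.
\end{align*}
By the product rule and the relation $\xi w=\Phi+(\sigma+2)v$,
\begin{align*}
(D-\sigma)\frac{v'w}{v}
&=\frac{(\Phi'-2\beta\xi)w+v'\big(\Phi'-(\sigma+2)\beta\xi\big)}{v}-\frac{v'w(\Phi-\beta\xi^2)}{v^2}\\
&=\frac{v'+w}{v}\,\Phi'-\frac{v'(w-\beta\xi)}{v^2}\,\Phi-\frac{2\beta\xi w}{v}\\
&=\frac{v'+w}{v}\,\Phi'-\left(\frac{v'^2}{v^2}+\frac{2\beta}{v}\right)\Phi-2\beta(\sigma+2).
\end{align*}
Since $n(D-\sigma)(\alpha-\xi^{\sigma})=-(\sigma+2)$, the left hand side of \eqref{key} equals
$$
2n\beta+2\beta(\sigma+2)-(\sigma+2)=\beta(2n+4-\sigma^2)=\beta(\sigma_*^2-\sigma^2).
$$
That left hand side is negative at a positive local maximum and positive at a negative local minimum, which proves the last assertion.
\end{proof}

\begin{proposition}\label{prop.small}
If $\sigma\leq\sigma_*$, then $\Phi\leq0$ for every good profile with $f(0)=0$ and $\eta<\infty$.
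\end{proposition}

\begin{proof}
We have $\Phi(0)=0$, and $\liminf_{\xi\to\eta}\Phi\leq0$ by \eqref{end}. A positive value would produce a positive local maximum, which Lemma \ref{lem.key} excludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.small}]
Let $\sigma<\sigma_*$, and suppose that a good profile has $f(0)=0$ and $\eta<\infty$. Proposition \ref{prop.small} and \eqref{repr} give $\liminf_{\xi\to0}V\geq\sigma^{-2}>\sigma_*^{-2}$, contrary to Lemma \ref{lem.origin}(a). Thus every good profile satisfying (P2) has $\eta=\infty$, and those with interface satisfy (P1).
\end{proof}

\section{Blow up profiles for $\sigma\geq\sigma_*$ and profiles with tails}\label{sec.large}

We now use the other half of Lemma \ref{lem.key}.

\begin{proposition}\label{prop.large}
If $\sigma\geq\sigma_*$, then $\Phi\geq0$ for every good profile with interface.
\end{proposition}

\begin{proof}
By Proposition \ref{prop.C} we have $w\geq0$, so $\liminf_{\xi\to\eta}\Phi\geq0$. Suppose that $\Phi$ takes a negative value. It then attains a negative minimum on $[0,\eta)$, and by Lemma \ref{lem.key} it does so at $\xi=0$. In particular $v(0)>0$. As $\xi\to0$, \eqref{bounds} and \eqref{press} give $v'\to0$ and $v''\to\alpha$, so $\Phi'=\xi v''-(\sigma+1)v'+2\beta\xi\to0$. By \eqref{key},
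$$
n\Phi''\to\beta(\sigma_*^2-\sigma^2)-2\beta(\sigma+2)<0.
$$
Hence $\Phi$ is strictly decreasing near $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.large}]
Let $\sigma\geq\sigma_*$ and let $f$ be a good profile with interface. Proposition \ref{prop.large} and \eqref{repr} give $V\leq\sigma^{-2}$, so $f$ satisfies (P2). If $\sigma>\sigma_*$, then \eqref{origin} follows from Lemma \ref{lem.origin}(b). If $\sigma=\sigma_*$, Proposition \ref{prop.small} applies as well, and $\Phi\equiv0$. By \eqref{repr}, $v$ has the form \eqref{vstar}, and \eqref{coeff} shows that $f=f_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.tail}]
Let $\sigma>0$ and fix $0<a<\min\{a_0,a_-\}$. For each $\e\in(0,\xi_0)$ the family \eqref{shoot} has a member of height $a$, so Lemma \ref{lem.comp} yields a good profile of height $a$. This profile satisfies \eqref{origin} by Lemma \ref{lem.origin}(c), and it satisfies \eqref{tail} by Proposition \ref{prop.A} and Lemma \ref{lem.tail}.

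If $\sigma<\sigma_*$, the proof of Theorem \ref{th.small} showed that $\eta=\infty$ for every good profile satisfying (P2). Lemma \ref{lem.tail} then gives \eqref{tail}.
\end{proof}

\section*{Extensions and open problems}

\noindent\textbf{1. Uniqueness.} It is also conjectured in \cite{IS1} that each $\sigma>0$ admits only one good profile with interface. Theorem \ref{th.large} proves this for $\sigma=\sigma_*$. Our argument does not decide it for other values of $\sigma$.

\medskip

\noindent\textbf{2. Higher dimensions.} For radial profiles in $\real^N$, the term $v''$ in \eqref{press} becomes $\Delta v$, and $(D-\sigma)\Delta v=\Delta\Phi-2N\beta$. So \eqref{key} holds with $\Delta\Phi$ in place of $\Phi''$ and with $2(mN-N+2)$ in place of $\sigma_*^2$. This suggests the threshold in the conjecture of \cite{ILS} for $p=1$, although we have carried out the other steps only for $N=1$. We do not know a similar identity for $p>1$.

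\end{document}
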